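\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\bif}{\mathrm{bif}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Non-laminarity of bifurcation currents]{Non-laminarity of the bifurcation currents of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bifurcation current, laminar current, bifurcation measure, parameter exclusion}
\subjclass[2020]{Primary: 37F46; Secondary: 32U40, 37F10}

\begin{document}

\begin{abstract}
We study the products of the bifurcation currents of the critical points in the moduli space of rational maps of degree $d\ge2$. We prove that none of the products of positive dimension is laminar, or even woven, near any point of the support of the bifurcation measure. Each of them gives positive mass to a subset of this support consisting of maps which admit no deformation.
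\end{abstract}
\maketitle

\section{Introduction}
Bifurcation currents measure the instability of holomorphic families of rational maps. They were defined by DeMarco~\cite{DeM}. Their exterior products, studied first in~\cite{BB1,DF}, detect the simultaneous bifurcation of several critical points.

In~\cite{Du1,Du3}, Dujardin proposed a geometric reading of these currents, motivated by a question of McMullen and Sullivan~\cite{McS}: the deformation spaces of rational maps should fit together to form laminar currents. This was confirmed for cubic polynomials where one critical point is passive~\cite{Du1}, and for quadratic rational maps with an attracting cycle~\cite{BB2}. To our knowledge, it has remained open whether the currents are still laminar where all critical points bifurcate. We answer this question negatively for rational maps, in every degree and every bidimension.

Fix $d\ge2$ and put $k=2d-2$. Let $\Lambda$ be the moduli space of rational maps of degree $d$ with marked critical points $c_1,\dots,c_k$. It has dimension $k$, and we always work in its regular part. For $t\in\Lambda$, write
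$$v_i(t)=f_t(c_i(t)),\qquad \xi^i_n(t)=f_t^n(v_i(t)).$$
Let $\omega$ be the Fubini--Study form of mass one on $\PP$. The \emph{bifurcation current of $c_i$} is
$$T_i=\lim_{n\to\infty}d^{-n}(\xi_n^i)^*\omega .$$
For $I\subset\{1,\dots,k\}$, put $T_I=\bigwedge_{i\in I}T_i$, and let $\sigma_I$ be the trace measure of $T_I$ for some Hermitian metric. Up to positive factors, the $p$-th power of DeMarco's current $T_\bif$ is $\sum_{|I|=p}T_I$, and the \emph{bifurcation measure} $\mu_\bif$ is $T_1\wedge\dots\wedge T_k$.

We say that $c_i$ is \emph{passive along} a holomorphic disk $\gamma:\mathbb D\to\Lambda$ if the family $(\xi^i_n\circ\gamma)_n$ is normal near $0$. A submanifold is \emph{stable} if all critical points are passive along all disks in it.

A positive closed current $S$ of bidimension $(q,q)$ is called
\begin{itemize}
\item \emph{uniformly woven}, if locally $S=\int[X]\,dm(X)$, where $m$ is a positive measure on a family of closed analytic sets of pure dimension $q$;
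\item \emph{woven}, if there are open sets $U_j$ and uniformly woven currents $S_j\le S$ on $U_j$ such that the mass of $S-S_j$ on each compact set tends to zero. Here $S_j$ is extended by zero outside $U_j$.
\end{itemize}
If the sets $X$ are required to be the plaques of a lamination, one obtains the notions of \emph{uniformly laminar} and \emph{laminar} currents; see~\cite{BLS,Dinh,Du2}. In particular, laminar currents are woven.

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $I\subset\{1,\dots,k\}$ with $1\le|I|\le k-1$, and let $U\subset\Lambda$ be an open set which meets $\supp\mu_\bif$. Then there is a compact set $E\subset U\cap\supp\mu_\bif$ with $\sigma_I(E)>0$ such that for each $t\in E$:
\begin{enumerate}
\item the Julia set of $f_t$ is $\PP$, and $|Df_t^n(v_i(t))|\ge e^{\sqrt n}$ for all $i$ and all large $n$;
\item for each $i\in I$, the orbit of $c_i(t)$ is dense in $\PP$;
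\item for each $i\in I$, there is no non-constant holomorphic disk $\gamma$ with $\gamma(0)=t$ along which $c_i$ is passive.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:woven}
Let $U$ be an open set which meets $\supp\mu_\bif$, and let $1\le p\le k-1$.
\begin{enumerate}
\item If $|I|=p$, then $T_I$ is not woven in $U$. In particular it is not laminar.
\item The trace measure of $T_\bif^p$ gives positive mass to $U\cap\supp\mu_\bif$, and $T^p_\bif|_U$ is not an integral of currents of integration over locally closed stable submanifolds.
\end{enumerate}
\end{corollary}

For $d=2$, the currents $T_1$ and $T_2$ are thus non-laminar currents on a complex surface with H\"older potentials and zero self-intersection. The first currents of this kind were constructed by Dujardin from Wermer examples~\cite{Du2}; see also~\cite{Du5} for a non-laminar Green current.

The closest earlier result is the non-laminarity statement of~\cite{Du1} for cubic polynomials, which is relative to the bifurcation measure. It does not decide whether the currents are laminar, since a set of full bifurcation measure may have zero trace measure. For Lebesgue measure in place of $\sigma_I$, positive measure sets of non-uniformly expanding maps were found by Rees~\cite{Rees} and Aspenberg~\cite{As}, and Astorg, Gauthier, Mihalache and Vigny~\cite{AGMV} proved that $\supp\mu_\bif$ has positive volume. De Th\'elin, Gauthier and Vigny~\cite{DGV} showed that $c_i$ is Collet--Eckmann almost everywhere for the trace measure of $T_i$. What we need in addition is control of the \emph{other} critical points with respect to this measure. Our method starts from a map whose Julia set is the sphere, so it does not settle the question for polynomials.

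The proof has two parts. Suppose that $c_1$ is passive along a disk. The velocities of the points of its orbit then form a bounded solution of the linearized conjugacy equation, the equation which defines horizontal vectors in~\cite{L}. If the orbit is dense, this solution passes to the other critical points. By transversality, this is impossible when all critical orbits are sufficiently expanding.

The main work is therefore to find expanding maps of positive $\sigma_I$-measure. Near a postcritically finite map, we exclude the parameters for which a critical orbit returns too fast to the critical set. Expansion on the remaining set follows from the binding argument of Benedicks and Carleson~\cite{BC}. The excluded mass cannot be estimated leaf by leaf, because there are no leaves. We use integration by parts instead. The identity $T_i\wedge T_i=0$ bounds the energy of $\xi^i_n$ along $T_I$ for $i\in I$, uniformly in $n$, and this takes the place of passivity.

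In \S\ref{sec:currents}, we prove the facts about currents that we need. In \S\ref{sec:expansion}, we show that slow recurrence implies expansion. In \S\ref{sec:exclusion}, we carry out the parameter exclusion. Theorem~\ref{thm:main} and Corollary~\ref{cor:woven} are proved in \S\ref{sec:proof}.

\section{Marked orbits along a closed current}\label{sec:currents}
In this section, $(f_t)_{t\in\Omega}$ is a holomorphic family of rational maps of degree $d$ over a domain $\Omega\subset\C^k$. We use the standard properties of products of currents with continuous potentials, in particular the Chern--Levine--Nirenberg inequalities and continuity under uniform convergence of potentials; see~\cite[Chapter III]{Dem}.

We recall the following facts from~\cite{DF}; see also~\cite[\S2]{AGMV}. On $\Omega\times\PP$ there is a positive closed current $\widehat T=\omega+dd^cg$ whose pullback by $\widehat f(t,z)=(t,f_t(z))$ is $d\cdot\widehat T$. Its slice over $t$ is the equilibrium measure $\mu_t$, whose support is the Julia set $J(f_t)$. The function $g$ has the form $\sum_{j\ge0}d^{-j}g_0\circ\widehat f^j$ with $g_0$ smooth, so it is locally H\"older continuous.

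For a holomorphic map $a:\Omega\to\PP$, put $\widehat a(t)=(t,a(t))$ and $T_a=\widehat a^*\widehat T$. Thus $T_i=T_{v_i}$. Writing $a^m(t)=f_t^m(a(t))$, we have $T_{a^m}=d^mT_a$. The current $T_a$ vanishes on an open set exactly when $(a^m)_m$ is normal there. Moreover $T_a\wedge T_a=0$; see~\cite[Theorem 6.1]{G}.

Let $R$ be a positive closed current of bidimension $(1,1)$ on $\Omega$. For $\chi\in C_0^\infty(\Omega)$, integration by parts gives
\begin{equation}\label{eqn:energy}
\int\chi\,(a^m)^*\omega\wedge R=d^m\int\chi\,T_a\wedge R-\int (g\circ\widehat{a^m})\,dd^c\chi\wedge R .
\end{equation}
Consider the positive closed currents
\begin{equation}\label{eqn:Z}
Z_m=d^{-m}(\widehat{a^m})_*R,\qquad\text{which satisfy}\quad \widehat T\wedge Z_m=(\widehat{a^m})_*(T_a\wedge R).
\end{equation}
By \eqref{eqn:energy}, their local masses are bounded in terms of $\sup|g|$ and the local masses of $R$ and $T_a\wedge R$, independently of $m$. Such normalized images were used in~\cite{Du4}.

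\begin{proposition}\label{prop:dense}
For $(T_a\wedge R)$-almost every $t$, the closure of the orbit of $a(t)$ contains $J(f_t)$.
\end{proposition}
\begin{proof}
Put $\nu=T_a\wedge R$, and let $Z$ be a limit of a subsequence of $(Z_m)$. The local mass of $Z_m\wedge dd^c|t|^2$ is $O(d^{-m})$, so $Z\wedge dd^c|t|^2=0$. By positivity, $Z$ acts only on the $dz\wedge d\bar z$ component of a test form. Since $Z$ is closed, its only coefficient is constant in $z$. Thus $Z=\int[\{t\}\times\PP]\,d\lambda(t)$ for a measure $\lambda$ on $\Omega$.

As $\widehat T$ has continuous potentials, along the subsequence we have
$$\widehat T\wedge Z_m\to\widehat T\wedge Z=\int\delta_t\otimes\mu_t\,d\lambda(t).$$
Projecting to $\Omega$ and using \eqref{eqn:Z}, we get $\lambda=\nu$. Hence
$$\int\chi(t)\psi(a^m(t))\,d\nu(t)\to\int\chi(t)\Big(\int\psi\,d\mu_t\Big)d\nu(t)$$
for continuous $\psi$ and compactly supported continuous $\chi$. By approximation, the same holds for all $\chi\in L^1(\nu)$.

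Let $B\subset\PP$ be an open disk, and let $F\subset\Omega$ be a compact set of parameters for which the orbit avoids $B$. Take $\chi=1_F$, and $\psi\ge0$ positive exactly on $B$. We obtain $\mu_t(B)=0$ for $\nu$-almost every $t\in F$. Letting $B$ run over a countable base completes the proof.
\end{proof}

The following form of the Chern--Levine--Nirenberg inequality will be used twice.

\begin{lemma}\label{lem:strip}
Let $Z$ be a positive closed current of bidimension $(1,1)$ on a complex manifold, let $\chi\ge0$ be a test function, and let $u$ be holomorphic near $\supp\chi$ with $|u|\le1$. Then for $0<\eta\le1/2$,
$$\int_{\{|u|\le\eta\}}\chi\,dd^c|u|^2\wedge Z\le12\,\eta^2\log(1/\eta)\int|dd^c\chi\wedge Z|.$$
\end{lemma}
\begin{proof}
Put $\varphi=\eta^2\log(1+|u|^2/\eta^2)$. Then $0\le\varphi\le3\eta^2\log(1/\eta)$ and
$dd^c\varphi=(1+|u|^2/\eta^2)^{-2}dd^c|u|^2$. So the left hand side is at most
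$4\int\chi\,dd^c\varphi\wedge Z=4\int\varphi\,dd^c\chi\wedge Z$.
\end{proof}

\section{Expansion along slowly recurrent orbits}\label{sec:expansion}
We now fix the base point of the construction and prove the estimates in the dynamical plane. They are collected in Proposition~\ref{prop:expansion}.

We use the following results of Buff and Epstein~\cite{BE}. The support of $\mu_\bif$ is the closure of the set of maps $f_0$ such that
\begin{itemize}
\item all critical points of $f_0$ are simple;
\item the postcritical set $P$ is finite and contains no critical point, so that all cycles in $P$ are repelling and $J(f_0)=\PP$;
\item $f_0$ is not a flexible Latt\`es map.
\end{itemize}
Moreover, the critical relations of such a map are transverse. To state this, choose an affine coordinate in which $P$ and the critical set are finite points, and let $x_i(t)$ be the holomorphic continuation of the preperiodic point $v_i(0)$. Then the functions
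\begin{equation}\label{eqn:coord}
t_i=v_i(t)-x_i(t),\qquad 1\le i\le k,
\end{equation}
are coordinates on a local slice of the conjugacy action, and hence on $\Lambda$ near $f_0$.

Fix such a map $f_0$ in the given open set $U$. From now on $t$ is close to $0$, and distances and derivatives on $\PP$ are spherical. We often write $f$ for $f_t$. Note that $|Df(z)|$ is comparable to the distance from $z$ to the critical set.

Since $P$ is a hyperbolic set, it has a bounded neighborhood $V$ in which orbit segments of $f_0$ are exponentially expanding, and on which $|Df_t|\ge\kappa$ for some $\kappa\in(0,1)$. Let $\alpha\in(0,1]$ be a H\"older exponent of $g$ near $\{0\}\times\PP$, and put $A=6/\alpha$. We consider the recurrence condition
\begin{equation}\tag{$R_n$}
|Df_t(\xi^i_j(t))|\ge\kappa(j+1)^{-A}\quad\text{for all }1\le i\le k\text{ and }0\le j<n.
\end{equation}
For $z\in\PP$ and $m\ge0$, put
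$$\Sigma_m(z)=\sum_{j=0}^{m-1}\frac{|Df^j(z)|}{|Df(f^j(z))|}.$$

\begin{proposition}\label{prop:expansion}
There are constants $C,n_0$ and a neighborhood $\Omega_0$ of $0$ with the following properties. Let $t\in\Omega_0$ satisfy $(R_n)$ for some $n\ge n_0$, and let $z$ and $m$ be such that $|Df(f^j(z))|\ge\kappa n^{-A}$ for $0\le j<m$. Then:
\begin{enumerate}
\item $|Df^m(z)|\ge n^{-C}\exp\big(m/(C\log n)\big)$;
\item if $m\le n$ and $|Df(f^m(z))|<\kappa n^{-A}$, then $\Sigma_m(z)\le n^2|Df^m(z)|$.
\end{enumerate}
If $t\in\Omega_0$ satisfies $(R_n)$ for all $n$, then also:
\begin{enumerate}
\item[(3)] $J(f_t)=\PP$, and there is $C_t>0$ such that $\mu_t(B(z,r))\ge\exp(-C_t\log^3(1/r))$ for all $z\in\PP$ and $0<r<1/2$.
\end{enumerate}
\end{proposition}

It is important that the exponent $2$ in (2) does not depend on $A$. We begin with three lemmas.

\begin{lemma}\label{lem:distortion}
There are $\theta,C>0$ with the following property. Suppose that
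$$r:=\dist(z,z')+|t-t'|\sum_{j=1}^m|Df_t^j(z)|^{-1}\le\theta/\Sigma_m(z),$$
where $\Sigma_m$ refers to $f_t$. Then $\dist(f_{t'}^j(z'),f_t^j(z))\le Cr|Df_t^j(z)|$ for $0\le j\le m$. If $t'=t$, then moreover
$$\sum_{j=0}^{m-1}\left|\log\frac{|Df(f^j(z'))|}{|Df(f^j(z))|}\right|\le\log2 .$$
In particular, for any $r\le\theta/\Sigma_m(z)$, the set $f^m(B(z,r))$ contains the disk of radius $r|Df^m(z)|/2$ about $f^m(z)$.
\end{lemma}
\begin{proof}
Put $D_j=|Df_t^j(z)|$, $\eta_j=|Df_t(f_t^j(z))|$ and $y_j=\dist(f_{t'}^j(z'),f_t^j(z))/D_j$. Let $K\ge1$ be a Lipschitz constant for $f_t(z)$ and $|Df_t(z)|$ as functions of $(t,z)$. Then
$$y_{j+1}\le y_j\big(1+Ky_jD_j/\eta_j\big)+K|t-t'|/D_{j+1}.$$
If $e^{2K^2\theta}\le2$, induction gives $y_j\le2Kr$ for $j\le m$. For $t'=t$, the $j$-th quotient in the statement differs from $1$ by at most $2K^2rD_j/\eta_j$, and these numbers add up to at most $2K^2\theta$. This gives the second assertion for $\theta$ small. The last one follows by lifting geodesics issuing from $f^m(z)$.
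\end{proof}

\begin{lemma}\label{lem:outside}
There is $c_0\in(0,1)$ such that for each small $\delta>0$ there are $\beta,c_1>0$ and a neighborhood of $0$ on which the following holds. If $|Df_t(f_t^j(z))|\ge\delta$ for $0\le j<m$, then $|Df_t^m(z)|\ge c_1e^{\beta m}$. If in addition $|Df_t(f_t^m(z))|<\delta$, then $|Df_t^m(z)|\ge c_0e^{\beta m}$.
\end{lemma}
\begin{proof}
The map $f_0$ uniformly expands an orbifold metric which is bounded below, and bounded above outside $V$; see~\cite[\S19]{Mi}. So there are $c>0$ and $\lambda>1$, independent of $\delta$, such that $|Df_0^m(z)|\ge c\lambda^m$ whenever $f_0^m(z)\notin V$. Now take any orbit segment of $f_0$ along which $|Df_0|\ge\delta/2$, and cut it at its last point outside $V$. After decreasing $c$ and $\lambda$, we get $|Df_0^m(z)|\ge c\delta\lambda^m$.

Given $M$, it follows by continuity that for $t$ close to $0$ and $m\le M$, the segments in the statement satisfy $|Df_t^m(z)|\ge c\delta\lambda^m/2$, and $|Df_t^m(z)|\ge c\lambda^m/2$ in the second case. Concatenating segments of a fixed length $M_1$ with $c\delta\lambda^{M_1}\ge4$, we obtain $|Df_t^m(z)|\ge c_1e^{2\beta m}$ for all $m$, where $0<\beta\le\log\lambda$. This is at least $e^{\beta m}$ for $m$ larger than some $M_2$. Take $M=\max(M_1,M_2)$ and $c_0=\min(c,1)/2$.
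\end{proof}

Fix $b\in(0,1)$ such that $|Df_0^j(v_i(0))|\ge2be^{\sqrt j}$ for all $i,j$, and consider the condition
\begin{equation}\tag{$E_n$}
|Df_t^j(v_i(t))|\ge be^{\sqrt j}\quad\text{for all }1\le i\le k\text{ and }0\le j\le n.
\end{equation}
The next lemma is a version of the binding argument in~\cite{BC}.

\begin{lemma}\label{lem:binding}
There are $C,\delta_0>0$ with the following property. Let $0<\eta=|Df(z)|<\delta_0$, and assume $(R_L)$ and $(E_L)$ for some $L\ge10\log^2(1/\eta)$. Then there is an integer $1\le\ell\le10\log^2(1/\eta)$ such that
\begin{enumerate}
\item[(a)] $|Df^\ell(z)|\ge C^{-1}\eta^{-1}(\log(1/\eta))^{-2A-2}$;
\item[(b)] $\Sigma_\ell(z)\le C/\eta$;
\item[(c)] $|Df^j(z)|\ge\eta/C$ and $|Df(f^j(z))|\ge\kappa\ell^{-A}/2$ for $1\le j<\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be the image of the critical point closest to $z$. Then $r=\dist(f(z),v)$ is comparable to $\eta^2$. Put $L'=\lfloor9\log^2(1/\eta)\rfloor$. If $\delta_0$ is small, then $\Sigma_1(v)\le\theta/r$, and $\Sigma_{L'}(v)>\theta/r$ by $(E_L)$. Let $q<L'$ be maximal with $\Sigma_q(v)\le\theta/r$. By $(R_L)$,
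$$\theta/r<\Sigma_{q+1}(v)\le\kappa^{-1}(q+1)^{A+1}\max_{0\le j\le q}|Df^j(v)|.$$
Choose $\ell$ so that the maximum is attained at $j=\ell-1$.

By Lemma~\ref{lem:distortion}, the derivatives along the first $q$ steps of the orbits of $f(z)$ and $v$ agree up to a factor $2$. Since $|Df^j(z)|=\eta|Df^{j-1}(f(z))|$, the displayed inequality gives (a), while $(E_L)$ and $(R_L)$ give (c). Finally,
$$\Sigma_\ell(z)=\eta^{-1}+\eta\,\Sigma_{\ell-1}(f(z))\le\eta^{-1}+4\eta\theta/r,$$
which gives (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Fix $\delta<\delta_0$ so small that the lower bound in Lemma~\ref{lem:binding}(a) is at least $\eta^{-1/2}/c_0$ for all $\eta<\delta$. One more smallness condition on $\delta$ appears in Step 3. Put $L_n=\lceil10\log^2(n^A/\kappa)\rceil$. The constants below do not depend on $n_0$, which we take large. We then choose $\Omega_0$ so that Lemma~\ref{lem:outside} and $(E_{n_0})$ hold on it.

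\textbf{Step 1.} We prove (1) by induction on $n$. For $z=v_i(t)$ and $m=n$, the bound in (1) exceeds $e^{\sqrt n}$. So we may assume $(E_{n-1})$, and in particular $(E_{L_n})$.

Write $z_j=f^j(z)$. We define \emph{free times} as follows. The time $0$ is free. Let $j<m$ be free. If $|Df(z_j)|\ge\delta$, the next free time is $j+1$. Otherwise we call $j$ a \emph{return}, and the next free time is $j+\ell$, where $\ell$ is given by Lemma~\ref{lem:binding} for $z_j$.

A \emph{block} consists of $u\ge0$ steps with $|Df|\ge\delta$, followed by the $\ell$ steps attached to a return with derivative $\eta$. By Lemma~\ref{lem:outside} and the choice of $\delta$, the derivative along the block is at least $e^{\beta u}\eta^{-1/2}$. Since $\eta\ge\kappa n^{-A}$, we have $\ell\le C\log n\cdot\log(1/\eta)$. Hence this derivative is at least $\exp((u+\ell)/(C\log n))$.

The orbit up to time $m$ consists of blocks followed by an incomplete block. The latter has $u$ steps with $|Df|\ge\delta$ and fewer than $L_n$ further steps. By Lemmas~\ref{lem:outside} and~\ref{lem:binding}(c), its derivative is at least $n^{-C}e^{\beta u}$. As $L_n=O(\log^2n)$, (1) follows.

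\textbf{Step 2.} We prove (2). By Lemma~\ref{lem:binding}(c), at a time which is not free we have $|Df|\ge\kappa L_n^{-A}/2>\kappa n^{-A}$. So $m$ is free, and $|Df(z_m)|<\delta$. From any free time $j\le m$ onwards, the orbit therefore consists of blocks followed by a segment as in the second case of Lemma~\ref{lem:outside}. Thus $|Df^{m-j}(z_j)|\ge c_0$.

A free time $j<m$ which is not a return contributes to $\Sigma_m(z)/|Df^m(z)|$ the amount
$$|Df(z_j)|^{-1}|Df^{m-j}(z_j)|^{-1}\le(\delta c_0)^{-1}.$$
The $\ell$ times attached to a return $j$ contribute
$$\frac{\Sigma_\ell(z_j)}{|Df^\ell(z_j)|\,|Df^{m-j-\ell}(z_{j+\ell})|}\le C(\log n)^{2A+2}.$$
There are at most $n$ contributions, and each is at most $n$. This proves (2).

\textbf{Step 3.} Assume $(R_n)$ for all $n$, so that $(E_n)$ holds for all $n$. We claim that there is $r_0>0$ such that for $r<r_0$, some iterate of $B(z,r)$ of order $O(\log^2(1/r))$ contains a disk of radius $2r$.

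Choose $m_0$ with $c_1e^{\beta m_0}\ge4$. If $|Df(z_j)|\ge\delta$ for all $j<m_0$, the claim follows from Lemmas~\ref{lem:distortion} and~\ref{lem:outside}. Otherwise, by the same lemmas, an iterate of order less than $m_0$ contains a disk $B(y,c_0r/2)$ with $|Df(y)|<\delta$. As the critical points are simple, there is $y'$ with $\dist(y,y')\le c_0r/4$ and $cr\le\eta:=|Df(y')|<\delta$. Apply Lemma~\ref{lem:binding} to $y'$. By (b), we have $\theta/\Sigma_\ell(y')\ge c'r$ for some $c'\le c_0/4$. So $f^\ell(B(y',c'r))$ contains a disk of radius $c'r\delta^{-1/2}/2$. The constants $c,c'$ do not depend on $\delta$, so we may assume that $c'\delta^{-1/2}\ge4$. The claim follows.

Applying the claim $O(\log(1/r))$ times, we find $m=O(\log^3(1/r))$ such that $f^m(B(z,r))$ contains a disk of radius $r_0$. Hence the iterates are nowhere equicontinuous, and $\supp\mu_t=J(f_t)=\PP$. The $\mu_t$-measures of the disks of radius $r_0$ are therefore bounded below. Since $\mu_t(f^m(B))\le d^m\mu_t(B)$ for every disk $B$, (3) follows.
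\end{proof}

\section{Parameter exclusion with respect to a current}\label{sec:exclusion}
In this section we show that the parameters which satisfy all the conditions $(R_n)$ have positive trace measure. After relabeling, $I=\{1,\dots,p\}$.

\subsection{Rescaling}
We rescale the parameter space near $f_0$, as in~\cite{BE}. Fix $q$ such that each $f_0^q(v_i(0))$ is fixed by $f_0^q$, and let $N$ be a large multiple of $q$. Introduce the coordinates $s$ by
$$t_i=s_i/(f_0^N)'(v_i(0)),$$
and put $a_i=\xi^i_N$. We regard all functions of $t$ as functions of $s$. Let $\Delta_r$ be the polydisk $\{\max_i|s_i|<r\}$. In this section, $C$ and $c$ denote positive constants independent of $N$ and $n$. Note that $|t|\le e^{-cN}|s|$.

\begin{lemma}\label{lem:rescale}
There are $\rho>0$ and univalent functions $\varphi_i$ on $\{|\zeta|<5\rho\}$ such that for large $N$ and $s\in\Delta_{4\rho}$, we have $\xi^i_j(s)\in V$ for $0\le j\le N$, and
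$$|a_i(s)-\varphi_i(s_i)|\le e^{-cN}.$$
\end{lemma}
\begin{proof}
The point $f_t^q(x_i(t))$ is a repelling fixed point of $f_t^q$. Let $\lambda(t)$ be its multiplier, and let $\Phi_t$ be its linearizing parametrization with $\Phi_t'(0)=1$, which depends holomorphically on $t$. By \eqref{eqn:coord}, $f_t^q(v_i(t))=\Phi_t(h(t)t_i)$, where $h$ is holomorphic and $h(0)=(f_0^q)'(v_i(0))\ne0$. So for $l\ge0$,
$$\xi^i_{q(l+1)}=\Phi_t\big(\lambda(t)^lh(t)t_i\big).$$
For $q(l+1)=N$, the argument of $\Phi_t$ is $s_i(1+O(N|t|))$, and for smaller $l$ it is smaller. Take $\varphi_i=\Phi_0$ and $\rho$ small.
\end{proof}

On $\Delta_{4\rho}$, define
$$\Theta_i=\begin{cases}T_{a_i}=d^NT_i,& i\le p,\\ dd^c|s_i|^2,& i>p,\end{cases}
\qquad R_i=\bigwedge_{l\ne i}\Theta_l,\qquad \nu=\Theta_1\wedge\dots\wedge\Theta_k .$$
Each $R_i$ is a positive closed current of bidimension $(1,1)$, and $\nu=\Theta_i\wedge R_i$. The measure $\nu$ is absolutely continuous with respect to $\sigma_I$.

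By Lemma~\ref{lem:rescale}, for $i\le p$ the natural potential of $\Theta_i$ converges uniformly, as $N\to\infty$, to a potential of $\varphi_i^*\mu_0$ in the variable $s_i$. So the masses of $\nu$ and of the $R_i$ on compact subsets of $\Delta_{4\rho}$ are bounded independently of $N$. Moreover, $\nu$ converges to a product measure, which has full support because $J(f_0)=\PP$. Hence, for large $N$,
\begin{equation}\label{eqn:mass}
\nu(\Delta_\rho)\ge c .
\end{equation}

Let $G_n$ be the set of $s\in\overline{\Delta_\rho}$ which satisfy $(R_n)$, and let $G=\bigcap_nG_n$. These sets are compact.

\begin{proposition}\label{prop:exclusion}
For large $N$, we have $\nu(\overline{\Delta_\rho}\setminus G)\le C/N$. In particular, $\nu(G)>0$.
\end{proposition}

By Lemma~\ref{lem:rescale}, $G_{N+1}=\overline{\Delta_\rho}$. So we have to estimate, for $n>N$, the measure of
$$B^i_n=\{s\in G_n:\ |Df(\xi^i_n(s))|<\kappa(n+1)^{-A}\}.$$
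On this set, $\xi^i_n$ is at distance at most $\eta:=Cn^{-A}$ from a critical point, in the affine coordinate.

\subsection{The critical points in $I$}

\begin{lemma}\label{lem:inI}
For $i\le p$ and $n>N$, we have $\nu(B^i_n)\le Cn^{-2}$.
\end{lemma}
\begin{proof}
Let $Z$ be the current in \eqref{eqn:Z} for $a=a_i$, $R=R_i$ and $m=n-N$. Over $\Delta_{3\rho}$, the mass of $Z$ is at most $C$, and the mass of $dd^c|t|^2\wedge Z$ is at most $Ce^{-cN}d^{-m}\le Ce^{-cn}$.

Fix a critical point $c_j$, and put $u=z-c_j(s)$. Let $\chi(s)$ be a cutoff function supported in $\Delta_{2\rho}$ and equal to $1$ on $\overline{\Delta_\rho}$. Let $\psi$ be a cutoff function supported in $\{|\zeta|<2\}$ and equal to $1$ on the closed unit disk. Put $h=\chi(s)\psi(u/\eta)$. By \eqref{eqn:Z}, it suffices to prove that $\int h\,\widehat T\wedge Z\le Cn^{-2}$ for each $j$.

Lemma~\ref{lem:strip}, applied with a fixed cutoff function in $(s,z)$, gives
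\begin{equation}\label{eqn:tube}
\int_{\supp h}dd^c|u|^2\wedge Z\le C\eta^2\log(1/\eta).
\end{equation}
Let $g_\varepsilon$ be a smoothing of $g$ in the variables $(t,z)$, with $|g-g_\varepsilon|\le C\varepsilon^\alpha$ and $\|g_\varepsilon\|_{C^2}\le C\varepsilon^{-2}$. Then
$$\int h\,\widehat T\wedge Z=\int h\,(\omega+dd^cg_\varepsilon)\wedge Z+\int(g-g_\varepsilon)\,dd^ch\wedge Z .$$
On $\supp h$ we have
$$\omega+dd^cg_\varepsilon\le C\varepsilon^{-2}(dd^c|u|^2+dd^c|t|^2),\qquad \pm dd^ch\le C(dd^c|s|^2+\eta^{-2}dd^c|u|^2).$$
By \eqref{eqn:tube}, it follows that
$$\int h\,\widehat T\wedge Z\le C\varepsilon^{-2}\big(\eta^2\log(1/\eta)+e^{-cn}\big)+C\varepsilon^\alpha\log(1/\eta).$$
Take $\varepsilon=\eta^{1/2}$. Since $A\alpha=6$, the right hand side is $O(n^{-3}\log n)$.
\end{proof}

\subsection{The remaining critical points}
For $n\ge N$, put $D^i_n(s)=|Df^{n-N}(a_i(s))|$. We first compare derivatives in the parameter with derivatives in the dynamical plane.

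\begin{lemma}\label{lem:transversal}
Let $N$ be large, $n>N$, $s\in G_n$ and $1\le i\le k$. Then:
\begin{enumerate}
\item for each tangent vector $w\in\C^k$ at $s$,
$$|w_i|\le C\,|d\xi^i_n(w)|/D^i_n(s)+Ce^{-cN}|w|;$$
\item if $s'\in\Delta_{3\rho}$ and $|s-s'|\le c/\Sigma_{n-N}(a_i(s))$, then
$$\dist(\xi^i_n(s),\xi^i_n(s'))\le CD^i_n(s)|s-s'|.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\le j\le n-N$, apply Proposition~\ref{prop:expansion}(1) with $N+j$ in place of $n$. We obtain
\begin{equation}\label{eqn:sum}
\sum_{j=1}^{n-N}|Df^j(a_i)|^{-1}\le\sum_{j\ge1}(N+j)^C\exp\Big(\frac{-j}{C\log(N+j)}\Big)\le N^{C'}.
\end{equation}
By the chain rule,
$$Df^{n-N}(a_i)^{-1}\,d\xi^i_n(w)=da_i(w)+\sum_{j=1}^{n-N}Df^j(a_i)^{-1}\,\partial_wf(\xi^i_{N+j-1}).$$
Here $|\partial_wf|\le Ce^{-cN}|w|$, so by \eqref{eqn:sum} the last sum is exponentially small in $N$. By Lemma~\ref{lem:rescale} and Cauchy's estimates, $da_i(w)=\varphi_i'(s_i)w_i+O(e^{-cN}|w|)$. This proves (1).

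For (2), apply Lemma~\ref{lem:distortion} to $z=a_i(s)$ and $z'=a_i(s')$. By \eqref{eqn:sum}, the number $r$ in that lemma is at most $C|s-s'|$.
\end{proof}

\begin{lemma}\label{lem:notinI}
For $i>p$ and $n>N$, we have $\nu(B^i_n)\le Cn^{-2}$.
\end{lemma}
\begin{proof}
On $G_n$, consider the non-negative $(1,1)$-forms $\tau_l=(D^l_n)^{-2}(\xi^l_n)^*\omega$, $1\le l\le k$.

\textbf{Step 1.} We show that
\begin{equation}\label{eqn:step1}
\int_{B^i_n}\tau_i\wedge R_i\le Cn^{-2}.
\end{equation}
On $B^i_n$, Proposition~\ref{prop:expansion}(2) gives $\Sigma_{n-N}(a_i)\le n^2D^i_n$. In particular $cn^{-2}\le D^i_n\le C^n$. So $B^i_n$ splits into $O(n)$ sets, on each of which $D\le D^i_n<2D$ for some number $D$.

Let $Y$ be one of these sets, and put $r=n^{-3}/D\le C/n$. Choose a maximal $r$-separated subset of $Y$. The balls $B$ of radius $r$ about its points cover $Y$. The doubled balls $2B$ lie in $\Delta_{2\rho}$ and have bounded overlap.

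By Lemma~\ref{lem:transversal}(2), $\xi^i_n(2B)$ has diameter $O(n^{-3})$. So there is a critical point $c_j$ such that $u=\xi^i_n-c_j$ is holomorphic on $2B$, with $|u|\le1$ on $2B$ and $|u|\le\eta$ on $Y\cap B$. Lemma~\ref{lem:strip} gives
$$\int_{Y\cap B}dd^c|u|^2\wedge R_i\le C\eta^2\log(1/\eta)\,r^{-2}\,\|R_i\|(2B),$$
where $\|R_i\|$ is the trace measure of $R_i$ in the coordinates $s$. Now $(\xi^i_n)^*\omega\le C(dd^c|u|^2+dd^c|t|^2)$. Dividing by $D^2$ and summing over the balls and the sets $Y$, we get
$$\int_{B^i_n}\tau_i\wedge R_i\le Cn^{7-2A}\log n+Ce^{-cN}\sup_{G_n}\,(D^i_n)^{-2}.$$
The first term is $O(n^{-2})$ since $A\ge6$. By Proposition~\ref{prop:expansion}(1),
\begin{equation}\label{eqn:Dlower}
D^l_n\ge n^{-C}\exp\Big(\frac{n-N}{C\log n}\Big)\quad\text{on }G_n,\text{ for all }l.
\end{equation}
So the second term is at most $n^C\exp(-cn/\log n)$. This proves \eqref{eqn:step1}.

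\textbf{Step 2.} Assume that $n\le2N$. By Lemma~\ref{lem:transversal}(1), on $G_n$ we have
$$\Theta_i=dd^c|s_i|^2\le C\tau_i+Ce^{-cN}dd^c|s|^2.$$
Integrating against $R_i$ over $B^i_n$ and using \eqref{eqn:step1}, we get $\nu(B^i_n)\le Cn^{-2}$.

\textbf{Step 3.} Assume that $n>2N$. Apply Lemma~\ref{lem:transversal}(1) to the indices $1,\dots,p$ and $i$. For large $N$ the error terms can be absorbed, and on $G_n$ we obtain
$$\Theta_i\le dd^c|s|^2\le C\Big(\tau_i+\sum_{l\le p}\tau_l+\sum_{l>p,\ l\ne i}\Theta_l\Big).$$
For every $l\ne i$, the current $R_i$ contains the factor $\Theta_l$, so that $\Theta_l\wedge R_i=0$. Thus the last sum makes no contribution. For $l\le p$, the same vanishing and \eqref{eqn:energy} give
$$\int_{\overline{\Delta_\rho}}(\xi^l_n)^*\omega\wedge R_i\le C .$$
By \eqref{eqn:Dlower}, $D^l_n\ge n$ on $G_n$, so $\int_{G_n}\tau_l\wedge R_i\le Cn^{-2}$. Together with \eqref{eqn:step1}, this proves the lemma.
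\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exclusion}]
The set $\overline{\Delta_\rho}\setminus G$ is the union of the sets $B^i_n$ for $1\le i\le k$ and $n>N$. The assertion follows from Lemmas~\ref{lem:inI} and~\ref{lem:notinI} and from \eqref{eqn:mass}.
\end{proof}

\section{Rigidity and non-laminarity}\label{sec:proof}
In this section we complete the proofs. Fix $N$ so large that the results of \S\ref{sec:exclusion} hold and $\Delta_{4\rho}\subset U\cap\Omega_0$. We also require the coefficient $Ce^{-cN}$ in Lemma~\ref{lem:transversal}(1) to be at most $1/(2k)$. Summing over $i$, we then have
\begin{equation}\label{eqn:injective}
|w|\le C\sum_{i=1}^k|d\xi^i_{n_i}(w)|/D^i_{n_i}(s)
\end{equation}
for all $s\in G$, all tangent vectors $w$ at $s$, and all $n_1,\dots,n_k>N$. From now on, constants may depend on $N$ and on the point of $G$ under consideration.

\begin{lemma}\label{lem:rigid}
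Let $s\in G$, and assume that the orbit of $c_i(s)$ is dense in $\PP$. Then $c_i$ is not passive along any non-constant holomorphic disk $\gamma$ with $\gamma(0)=s$.
\end{lemma}
\begin{proof}
Suppose that it is. Write $\gamma(\zeta)=s+\zeta^ew+O(\zeta^{e+1})$ with $e\ge1$ and $w\ne0$. Rotate the target so that $\xi^i_n(s)=0$. By normality, the functions $\xi^i_n\circ\gamma$ are then bounded by $1$ on a fixed disk about $0$. Their $e$-th Taylor coefficient is $d\xi^i_n(w)$. Hence $\sup_n|d\xi^i_n(w)|<\infty$.

Let $f$ be the map with parameter $s$, and consider the continuous map
$$F(z,y)=\big(f(z),\ Df(z)y+\partial_wf(z)\big)$$
of the tangent bundle of $\PP$. For each $j$, the points $(\xi^j_n(s),d\xi^j_n(w))$, $n\ge0$, form an orbit of $F$. For $j=i$, the closure $K$ of this orbit is compact and forward invariant, and it projects onto $\PP$.

So for each $j$, the set $K$ contains a point $(c_j(s),y)$. Since $Df(c_j(s))=0$, the image of this point is $(v_j(s),dv_j(w))$, whatever $y$ is. Therefore $\sup_n|d\xi^j_n(w)|<\infty$ for all $j$. By \eqref{eqn:Dlower}, $D^j_n(s)\to\infty$. Now \eqref{eqn:injective} gives $w=0$, a contradiction.
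\end{proof}

The next lemma is a variant of the large scale criterion of~\cite{AGMV}. Here the scale is allowed to tend to zero slowly.

\begin{lemma}\label{lem:support}
$G\subset\supp\mu_\bif$.
\end{lemma}
\begin{proof}
Let $s^0\in G$, let $\mu$ be the equilibrium measure at $s^0$, and let $M$ be large. For each $i$, let $n_i>N$ be minimal with $D^i_{n_i}(s^0)\ge M$. Then $D^i_{n_i}(s^0)\le CM$, and $n_i\le\log^2M$ by \eqref{eqn:Dlower}. By minimality and the recurrence condition,
$$\Sigma_{n_i-N}(a_i(s^0))\le M(\log M)^C.$$
Let $\Xi=(\xi^i_{n_i})_{i}$, where the $i$-th component is read in a rotated affine chart centered at $\xi^i_{n_i}(s^0)$. By Lemma~\ref{lem:transversal}(2), $\Xi$ is bounded by $1$ on the ball of radius $r=M^{-1}(\log M)^{-C'}$ about $s^0$, for a suitable $C'$. By \eqref{eqn:injective}, $\|D\Xi(s^0)^{-1}\|\le C/M$.

Apply Cauchy's estimates and the inverse function theorem to $y\mapsto\Xi(s^0+ry)$. We find that $\Xi$ maps a subdomain $W\ni s^0$ of this ball biholomorphically onto the polydisk of radius $\ell=(\log M)^{-C''}$.

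Use $z=\Xi(s)$ as coordinates on $W$. Since $g$ is H\"older continuous, the current $d^{n_i}T_i$ has a bounded potential which is within $CM^{-\alpha}$ of a potential of $\mu$ in the variable $z_i$. Rescale the polydisk to unit size, and replace the potentials one at a time. The Chern--Levine--Nirenberg inequality gives
$$d^{n_1+\dots+n_k}\,(T_1\wedge\dots\wedge T_k)(W)\ge\prod_{i=1}^k\mu\{|z_i|<\ell/2\}-CM^{-\alpha}.$$
By Proposition~\ref{prop:expansion}(3), the product is at least $\exp(-C(\log\log M)^3)$. So $\mu_\bif(W)>0$ for all large $M$. As $W$ shrinks to $s^0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:exclusion} and Lemma~\ref{lem:support}, the set $G$ lies in $U\cap\supp\mu_\bif$ and $\nu(G)>0$. By Proposition~\ref{prop:expansion}, assertion (1) holds on $G$.

For $i\in I$, we have $\nu=T_{a_i}\wedge R_i$. Since the Julia set is the whole sphere on $G$, Proposition~\ref{prop:dense} shows that (2) holds $\nu$-almost everywhere on $G$. Choose a compact set $E\subset G$ with $\nu(E)>0$ on which (2) holds. Then $\sigma_I(E)>0$, and (3) follows from Lemma~\ref{lem:rigid}.
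\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:woven}]
Let $|I|=p$, let $E$ be given by Theorem~\ref{thm:main}, and fix $i\in I$.

(1) Let $S=\int[X]\,dm(X)$ be a uniformly woven current on an open subset of $U$, with $S\le T_I$. Since $T_I-S$ is positive and closed,
$$0\le\int T_i\wedge[X]\,dm(X)=T_i\wedge S\le T_i\wedge T_I=0 .$$
So for $m$-almost every $X$, the potential of $T_i$ is pluriharmonic on the regular part of $X$. Hence $c_i$ is passive along every disk in this regular part. As $\dim X=k-p\ge1$, Theorem~\ref{thm:main}(3) shows that the regular part of $X$ does not meet $E$. Thus $S$ gives no mass to $E$, and the mass of $T_I-S$ on the compact set $E$ is $\sigma_I(E)>0$. Therefore $T_I$ is not woven in $U$.

(2) The current $T^p_\bif$ dominates a positive multiple of $T_I$, so its trace measure gives positive mass to $E\subset U\cap\supp\mu_\bif$. By Theorem~\ref{thm:main}(3), no stable submanifold of positive dimension meets $E$. So an integral of currents of integration over such submanifolds gives no mass to $E$, and cannot equal $T^p_\bif|_U$.
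\end{proof}

\begin{thebibliography}{99}
\bibitem{As} M. Aspenberg, \emph{The Collet--Eckmann condition for rational functions on the Riemann sphere}, Math. Z. \textbf{273} (2013), 935--980.

\bibitem{AGMV} M. Astorg, T. Gauthier, N. Mihalache and G. Vigny, \emph{Collet, Eckmann and the bifurcation measure}, Invent. Math. \textbf{217} (2019), 749--797.

\bibitem{BB1} G. Bassanelli and F. Berteloot, \emph{Bifurcation currents in holomorphic dynamics on $\mathbb P^k$}, J. Reine Angew. Math. \textbf{608} (2007), 201--235.

\bibitem{BB2} G. Bassanelli and F. Berteloot, \emph{Lyapunov exponents, bifurcation currents and laminations in bifurcation loci}, Math. Ann. \textbf{345} (2009), 1--23.

\bibitem{BLS} E. Bedford, M. Lyubich and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. IV. The measure of maximal entropy and laminar currents}, Invent. Math. \textbf{112} (1993), 77--125.

\bibitem{BC} M. Benedicks and L. Carleson, \emph{On iterations of $1-ax^2$ on $(-1,1)$}, Ann. of Math. \textbf{122} (1985), 1--25.

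\bibitem{BE} X. Buff and A. Epstein, \emph{Bifurcation measure and postcritically finite rational maps}, Complex dynamics: families and friends, A K Peters, 2009, 491--512.

\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DeM} L. DeMarco, \emph{Dynamics of rational maps: a current on the bifurcation locus}, Math. Res. Lett. \textbf{8} (2001), 57--66.

\bibitem{DGV} H. De Th\'elin, T. Gauthier and G. Vigny, \emph{Parametric Lyapunov exponents}, arXiv:2003.14355.

\bibitem{Dinh} T.-C. Dinh, \emph{Suites d'applications m\'eromorphes multivalu\'ees et courants laminaires}, J. Geom. Anal. \textbf{15} (2005), 207--227.

\bibitem{Du1} R. Dujardin, \emph{Cubic polynomials: a measurable view on parameter space}, Complex dynamics: families and friends, A K Peters, 2009; arXiv:math/0605687.

\bibitem{Du2} R. Dujardin, \emph{Wermer examples and currents}, Geom. Funct. Anal. \textbf{20} (2010); arXiv:0904.4179.

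\bibitem{Du4} R. Dujardin, \emph{The supports of higher bifurcation currents}, Ann. Fac. Sci. Toulouse Math. \textbf{22} (2013); arXiv:1202.3249.

\bibitem{Du3} R. Dujardin, \emph{Bifurcation currents and equidistribution on parameter space}, Frontiers in complex dynamics, Princeton Univ. Press, 2014; arXiv:1111.3989.

\bibitem{Du5} R. Dujardin, \emph{A non-laminar dynamical Green current}, Math. Ann. \textbf{365} (2016), 77--91.

\bibitem{DF} R. Dujardin and C. Favre, \emph{Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. \textbf{130} (2008), 979--1032.

\bibitem{G} T. Gauthier, \emph{Strong bifurcation loci of full Hausdorff dimension}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 947--984.

\bibitem{L} M. Lyubich, \emph{Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture}, Ann. of Math. \textbf{149} (1999), 319--420.

\bibitem{McS} C. McMullen and D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics. III. The Teichm\"uller space of a holomorphic dynamical system}, Adv. Math. \textbf{135} (1998), 351--395.

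\bibitem{Mi} J. Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton Univ. Press, 2006.

\bibitem{Rees} M. Rees, \emph{Positive measure sets of ergodic rational maps}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{19} (1986), 383--407.
\end{thebibliography}

\end{document}
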